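\documentclass[fleqn,leqno]{amsart}
\usepackage{amssymb,booktabs,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{alphatheorem}{Theorem}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\DeclareMathOperator\HH{H}
\DeclareMathOperator\hh{h}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\rank{rank}
\newcommand\MM[1]{\ensuremath{\mathrm{MM}_{#1}}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\NN{\mathcal{N}}
\newcommand\II{\mathcal{I}}
\newcommand\TT{\mathrm{T}}
\newcommand\cc{\mathrm{c}}
\newcommand\RR{\mathrm{R}}
\newcommand\biv{\bigwedge\nolimits^2\TT_X}
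\renewcommand\paragraph[1]{\par\medskip\noindent\textbf{#1.}}

\title{Twisted bivector fields for Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomology of $\Omega^1_X(A)$ for every smooth Fano 3-fold $X$ and every ample divisor $A$. For $A=-K_X$ this is the bivector part of Hochschild cohomology, which Belmans, Fatighenti and Tanturri tabulated and stated to be constant in families. We prove that constancy holds on the whole ample cone with exactly one exception. The exception occurs for $A=-K_X$, in the Mori--Mukai family 2.6. For 74 of the 105 families we also explain the constancy for bivector fields by a uniform argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the bundle $\biv\cong\Omega^1_X(-K_X)$ of bivector fields on a smooth Fano 3-fold $X$. We compute its cohomology on every member of every deformation family, and we do the same with $-K_X$ replaced by an arbitrary ample divisor.

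\paragraph{Bivector fields and their twists}
Hochschild cohomology decomposes into the groups $\HH^p(X,\bigwedge^q\TT_X)$. On a Fano 3-fold the difficult case is $q=2$. Belmans, Fatighenti and Tanturri \cite[Theorem~A]{BFT} list these dimensions for the 105 families, mostly by computer algebra. They state that the dimensions are constant in families, and point out that no abstract proof of this is known. Our main result extends their computation to the ample cone, and corrects it in one place.

\begin{alphatheorem}\label{thm:A}
Let $X$ be a Fano 3-fold and $A$ an ample divisor. Then $\hh^1(X,\Omega^1_X(A))$ and $\hh^2(X,\Omega^1_X(A))$ are as given in Appendix~\ref{app:A}, $\hh^3$ is zero, and $\hh^0$ follows from \eqref{eq:chi}. In particular:
\begin{enumerate}
\item the higher cohomology vanishes for all ample $A$ if and only if $X$ lies outside the 26 families
\[
\text{1.1--1.5,\ \ 1.11--1.13,\ \ 2.1--2.8,\ \ 2.10,\ \ 2.18,\ \ 3.1,\ \ 3.2,\ \ 3.4,\ \ 3.5,\ \ 7.1,\ \ 8.1,\ \ 9.1,\ \ 10.1;}
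\]
\item the dimensions are constant in families of pairs $(X,A)$, with the single exception of $A=-K_X$ in the family \MM{2.6}.
\end{enumerate}
\end{alphatheorem}

This covers $\biv\otimes L$ for every nef line bundle $L$. Ampleness of $A$ cannot be weakened to nefness in (2), by Proposition~\ref{prop:nef}. We do not treat twists of $\TT_X$, whose cohomology already jumps without a twist.

\paragraph{The exceptional family}
A member of \MM{2.6} is either (a) a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$, or (b) a double cover of the flag variety $W\subset\PP^2\times\PP^2$ with anticanonical branch divisor.

\begin{alphacorollary}\label{cor:B}
For $X$ in \MM{2.6} and $i=0,1,2$, the dimensions $\hh^i(X,\biv)$ are $0,0,1$ in case (a) and $1,1,1$ in case (b). In neither case does $X$ have a non-zero Poisson structure.
\end{alphacorollary}

So \cite[Theorem~A]{BFT} fails in case (b). Our values for $\biv$ agree with theirs on all other Fano 3-folds, and their conclusion on Poisson structures remains true.

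\paragraph{On the methods}
For most families the constancy has a uniform explanation, which does not use the Mori--Mukai list.

\begin{alphatheorem}\label{thm:C}
Let $X$ be a Fano 3-fold with $(-K_X)^3\geq20$. Assume that no morphism $X\to\PP^1$ has as general fibre a del Pezzo surface of degree at most $4$. Then $\HH^{>0}(X,\biv(-mK_X))=0$ for all $m\geq0$.
\end{alphatheorem}

This applies to 74 families (Remark~\ref{rem:74}). The proof restricts to a canonical curve and uses Wahl's conjecture on the square of its ideal sheaf \cite{Wahl}, proved in genus at least 11 by Arbarello, Bruno and Sernesi \cite{ABS}. For the other families and twists we use descriptions which hold for every member of a family. No computer calculation is involved.

\paragraph{Relation to other works}
The closest result on ample twists is due to Totaro \cite{Tot24}. He shows that exactly 37 Fano 3-folds satisfy Bott vanishing, that is, $\HH^{>0}(X,\Omega^q_X(A))=0$ for all $q$ and all ample $A$. They are all rigid. Theorem~\ref{thm:A} shows that for $q=1$ the vanishing holds on 79 entire families, and measures its failure on the others. We use Totaro's theorem, and also his induction along divisors. For del Pezzo surfaces, Appendix~\ref{app:B} complements the vanishing in degree at least 5 from \cite{Tot20}.

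In Picard rank 1 the values for weighted complete intersections are classical \cite{Dol,Fle}, and the sections of $\Omega^1_X(1)$ were determined by Jahnke and Radloff \cite{JR}. Vanishing for anticanonical twists of $\Omega^1_X$ also appears in work on Frobenius splitting, for instance \cite{KT}.

\paragraph{Notation}
The ground field is algebraically closed of characteristic 0, and we may take it to be $\mathbb{C}$. Fano 3-folds are smooth. Families are numbered as in \cite{BFT}, and we often abbreviate \MM{\rho.n} to $\rho.n$. Their descriptions and Picard groups are taken from \cite{MM81,MM83,IP}; see also \cite{CCGK}. We write $Q$ for the quadric 3-fold and $V_d$ for a del Pezzo 3-fold of degree $d$. Throughout, $H=-K_X$, $\Omega=\Omega^1$ and $\HH^i(D)=\HH^i(\OO(D))$. We put $n_+=\max(n,0)$.

\section{Twisted bivector fields and their structure}
\subsection{General results}

\begin{lemma}\label{lem:van}
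Let $X$ be a Fano 3-fold.
\begin{enumerate}
\item If $D+H$ is nef and big, for instance if $D$ is nef, then $\HH^{>0}(D)=0$.
\item If $D$ is nef of Iitaka dimension $\nu$, then $\HH^i(-D)=0$ for $i<\nu$.
\item If $A$ is ample, then $\HH^3(\Omega_X(A))=0$ and
\begin{equation}\label{eq:chi}
\chi(\Omega_X(A))=\tfrac12A^3+\tfrac14A^2\cc_1+\tfrac14A(\cc_1^2-3\cc_2)+\hh^{1,2}-\rho.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts are Kawamata--Viehweg vanishing. The third is Akizuki--Nakano vanishing together with Hirzebruch--Riemann--Roch.
\end{proof}

On any smooth projective variety, cup product with Chern classes gives a map
\[
\delta_A\colon\HH^0(A)\otimes\Pic(X)\to\HH^1(\Omega_X(A)),\qquad s\otimes D\mapsto s\cdot\cc_1(D).
\]

\begin{lemma}\label{lem:delta}
\leavevmode
\begin{enumerate}
\item If $s\in\HH^0(D)\cdot\HH^0(A-D)$, then $s\cdot\cc_1(D)=0$. In particular $s\cdot\cc_1(A)=0$ for all $s\in\HH^0(A)$.
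\item If $D$ is globally generated and $\HH^i(A-(i+1)D)=0$ for all $i\geq1$, then $\HH^0(D)\cdot\HH^0(A-D)=\HH^0(A)$. If $D$ is a fibre of a morphism to $\PP^1$, the condition for $i=1$ suffices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\HH^0(D)$ be given by functions $u_\alpha=g_{\alpha\beta}u_\beta$. The identity $u_\alpha\,\mathrm{d}\log g_{\alpha\beta}=\mathrm{d}u_\alpha-g_{\alpha\beta}\mathrm{d}u_\beta$ exhibits $u\cdot\cc_1(D)$ as a coboundary, which gives (1). Part (2) is the Castelnuovo--Mumford lemma, and follows from the Koszul complex of $\HH^0(D)\otimes\OO\to\OO(D)$.
\end{proof}

\subsection{A bivector field which does not deform}

\begin{example}\label{ex:contact}
Let $W=\{\sum x_iy_i=0\}\subset\PP^2\times\PP^2$. On $W$ the form $\theta=\sum y_i\,\mathrm{d}x_i$ is killed by both Euler vector fields, so it is a section of $\Omega_W(1,1)$. It is the contact form of $W$. If $\pi\colon X\to W$ is a double cover of type 2.6(b), then $H=\pi^*\OO(1,1)$. Hence $\pi^*\theta$ is a non-zero section of $\Omega_X(H)=\biv$.
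\end{example}

\section{Fano 3-folds of large degree}
In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:C}. By Iskovskikh's results \cite[Chapter~2]{IP} the divisor $H$ is very ample. It embeds $X$ as an arithmetically Cohen--Macaulay subvariety of $\PP=\PP^{g+1}$, where $g=\frac12H^3+1\geq11$. Let $\NN$ be the normal bundle.

Let $S$ be a very general hyperplane section of $X$. It is a K3 surface, and $\Pic(X)\cong\Pic(S)$ by the Noether--Lefschetz theorem \cite{Moi}. A smooth hyperplane section $C$ of $S$ is a canonical curve of genus $g$. We need three known results about it.

\begin{theorem}\label{thm:curves}
Let $c$ be the Clifford index of $C$, and recall that $g\geq11$.
\begin{enumerate}
\item (Green--Lazarsfeld \cite{GL}, Knutsen \cite{Knu}.) If $c<\lfloor\frac{g-1}{2}\rfloor$, then $S$ contains a smooth irreducible curve $\Gamma$ with $0\leq\Gamma^2\leq c+2$ and $\Gamma\cdot H=\Gamma^2+c+2$.
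\item (Voisin \cite{Voi}, Schreyer \cite{Sch}.) If $c\geq3$, then the ideal of $C$ is generated by quadrics, and their syzygies are generated by linear ones.
\item (Arbarello--Bruno--Sernesi \cite{ABS}.) If $c\geq3$, then $\HH^1(\PP^{g-1},\II_C^2(k))=0$ for all $k\geq3$.
\end{enumerate}
\end{theorem}

\begin{lemma}
The curve $C$ has Clifford index at least $3$.
\end{lemma}

\begin{proof}
Suppose that $c\leq2$, and take $\Gamma$ as in Theorem~\ref{thm:curves}(1). The Hodge index theorem gives $20\,\Gamma^2\leq(\Gamma^2+4)^2$, which excludes $\Gamma^2=2,4$. So $\Gamma$ is an elliptic curve of degree 3 or 4. It is projectively normal in its span, so $\HH^1(S,kH-\Gamma)=0$ for $k\geq1$. Dually, $\HH^1(S,\Gamma-kH)=0$.

Let $D\in\Pic(X)$ restrict to $\Gamma$. The maps $\HH^1(D-(k+1)H)\to\HH^1(D-kH)$ are surjective for $k\geq1$, and these groups vanish for $k\gg0$. Hence $\HH^1(D-H)=0$, and the pencil $|\Gamma|$ lifts to $X$. The base locus of the lifted pencil misses the ample divisor $S$ and has no isolated points, so it is empty. We obtain a morphism $X\to\PP^1$. Its general fibre is connected because $\Gamma$ is, and is a del Pezzo surface of degree $\Gamma\cdot H\leq4$. This contradicts the hypothesis.
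\end{proof}

The graded Betti numbers of $X$ and $C$ agree, so Theorem~\ref{thm:curves}(2) also holds for $X$. The next lemma is a form of a standard argument on linear syzygies; compare \cite{Ver}.

\begin{lemma}\label{lem:syz}
Let $D\subseteq X$ be a subvariety of dimension at least $2$ with $\HH^0(D,\NN(-2H)|_D)\neq0$. Then $D$ is a plane or a quadric surface.
\end{lemma}

\begin{proof}
Let $I_2$ be the space of quadrics containing $X$, and let $\Lambda$ be the span of $D$. The bundle $\NN(-2H)$ is a subbundle of $I_2^\vee\otimes\OO_X$, so a non-zero section over $D$ is a non-zero functional $\lambda$ on $I_2$. For each linear syzygy $\sum\ell_iq_i=0$, the linear form $\sum\lambda(q_i)\ell_i$ vanishes on $D$, hence on $\Lambda$.

The Koszul syzygies are combinations of linear ones. Therefore $\lambda(q')q-\lambda(q)q'$ vanishes on $\Lambda$ for all $q,q'\in I_2$. It follows that $X\cap\Lambda$ is either $\Lambda$ or a quadric in $\Lambda$. Since $\deg X>2$, it has dimension 2, and $D$ is one of its components.
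\end{proof}

\begin{proposition}\label{prop:abstract}
Let $L$ be globally generated and let $A=H+L$. Then $\HH^2(\Omega_X(A))=0$ and $\HH^1(\Omega_X(A))=\HH^0(A)\cdot\cc_1(H)$.
\end{proposition}

\begin{proof}
The bundle $\NN^\vee$ restricts to the conormal bundles of $S$ and $C$ in their spans. Equations of $C$ lift to equations of $S$. So Theorem~\ref{thm:curves}(3) shows that $\HH^0(S,\NN^\vee(k))\to\HH^0(C,\NN^\vee(k))$ is surjective for $k\geq3$. Then $\HH^1(S,\NN^\vee(k-1))$ injects into $\HH^1(S,\NN^\vee(k))$, and Serre vanishing gives $\HH^1(S,\NN^\vee(k))=0$ for $k\geq2$.

In turn $\HH^2(X,\NN^\vee(k-1))$ injects into $\HH^2(X,\NN^\vee(k))$ for $k\geq2$, so that $\HH^2(X,\NN^\vee(1))=0$. Dually $\HH^1(X,\NN(-2H))=0$. By Lemma~\ref{lem:syz} also $\HH^0(X,\NN(-2H))=0$.

Suppose that $L\neq0$, and let $D\in|L|$ be general. A free rational curve has anticanonical degree at least 2, so $X$ is not covered by lines. Hence no component of $D$ is a plane or a quadric, and $\HH^0(D,\NN(-2H)|_D)=0$. So in all cases $\HH^{\leq1}(X,\NN(-2H-L))=0$. By duality, $\HH^{\geq2}(X,\NN^\vee(A))=0$.

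The conormal sequence now shows that $\HH^i(\Omega_\PP|_X(A))\to\HH^i(\Omega_X(A))$ is surjective for $i\geq1$. Consider the Euler sequence
\[
0\to\Omega_\PP|_X(A)\to\OO(L)^{\oplus g+2}\to\OO(A)\to0.
\]
The last two terms have no higher cohomology, and the connecting map is, up to sign, the product with the hyperplane class. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $L=mH$ in Proposition~\ref{prop:abstract}. Then $\cc_1(H)$ is proportional to $\cc_1(A)$, so Lemma~\ref{lem:delta}(1) applies.
\end{proof}

\begin{proposition}\label{prop:large}
Let $X$ be in one of the families 1.10, 2.12--2.17, 2.19--2.23, 2.26. Then $\HH^{>0}(\Omega_X(A))=0$ for all ample $A$.
\end{proposition}

\begin{proof}
For 1.10 this is Theorem~\ref{thm:C}. In the other cases we use the following facts from \cite{MM81,MM83}. We have $H^3\geq20$, and $X$ is the blowup of $\PP^3$, $Q$, $V_4$ or $V_5$ in a curve, which is non-planar in the case of $\PP^3$. Let $r$ be the index of this 3-fold, $h$ its hyperplane class and $E$ the exceptional divisor. Then $h$ and $h'=H-h=(r-1)h-E$ are globally generated, form a basis of $\Pic(X)$, and span the nef cone. Only 2.14 has a morphism onto $\PP^1$. It is given by $h'$, and its fibres have degree 5.

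So Proposition~\ref{prop:abstract} applies to every ample $A$. It settles the case $A=H$, and otherwise we must show that $\delta_A=0$. As $\rho=2$, it suffices to verify the hypothesis of Lemma~\ref{lem:delta}(2) for $D=h$ or $D=h'$. For 2.14 we have $\HH^1(A-2h')=0$ by Lemma~\ref{lem:van}(1).

In the other families write $A=aD+bD'$ with $\{D,D'\}=\{h,h'\}$, $a\geq2$ and $b\geq1$. Then $\HH^1(A-2D)=0$ because $A-2D$ is nef. The group $\HH^2(A-3D)$ is dual to $\HH^1(-(a-2)D-(b+1)D')$, which vanishes by Lemma~\ref{lem:van}(2). Finally, $\HH^3(A-4D)$ is dual to a subspace of $\HH^0(D-2D')$. This is zero, as neither $(3-2r)h+2E$ nor $(r-3)h-E$ is effective.
\end{proof}

\section{Computing the cohomology from explicit descriptions}
\subsection{Complete intersections in toric varieties}\label{sec:toric}
Let $F$ be a projective simplicial toric variety, with Cox coordinates of classes $D_i$. Let the Fano 3-fold $X$ be a complete intersection of divisors of classes $G_j$. Assume that $X$ lies in the smooth locus of $F$ and that $\operatorname{Cl}(F)=\Pic(X)$. The conormal and Euler sequences give a bundle $\widetilde\Omega$ with exact sequences
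\begin{equation}\label{eq:euler}
\begin{gathered}
0\to\textstyle\bigoplus_j\OO_X(-G_j)\to\bigoplus_i\OO_X(-D_i)\to\widetilde\Omega\to0,\\
0\to\Omega_X\to\widetilde\Omega\to\Pic(X)\otimes\OO_X\to0.
\end{gathered}
\end{equation}
After twisting by $A$, the connecting map of the second sequence is $\pm\delta_A$. So for nef $A$ we have
\begin{equation}\label{eq:compare}
\hh^1(\Omega_X(A))=\hh^1(\widetilde\Omega(A))+\rank\delta_A,\qquad\HH^i(\Omega_X(A))\cong\HH^i(\widetilde\Omega(A))\text{ for }i\geq2.
\end{equation}
From now on $B=A+H$.

\begin{lemma}\label{lem:toric}
Let $F$ be a product of weighted projective spaces, or the blowup of $\PP^4$ in a line. Assume that the $G_j$ and $-K_F-\sum G_j$ are nef on $F$, and that $A$ is ample on $F$. Then there is an exact sequence of cohomology groups on $X$
\begin{equation}\label{eq:long}
\begin{aligned}
0&\to\textstyle\bigoplus\HH^0(D_i-B)\to\bigoplus\HH^0(G_j-B)\to\HH^2(\Omega_X(A))^\vee\\
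&\to\textstyle\bigoplus\HH^1(D_i-B)\to\bigoplus\HH^1(G_j-B)\to\HH^1(\Omega_X(A))^\vee\to\bigoplus\HH^2(D_i-B).
\end{aligned}
\end{equation}
The maps between the direct sums are given by the Jacobian matrix.
\end{lemma}

\begin{proof}
For every set $J$ of indices, $A-\sum_{j\in J}G_j-K_F$ is ample. By Kodaira vanishing on $F$ and the Koszul complex, $\HH^0(X,A)$ is spanned by monomials. On these varieties $F$, the classes of the variables occurring in a monomial of ample degree span $\operatorname{Cl}(F)_{\mathbb{Q}}$. So $\delta_A=0$ by Lemma~\ref{lem:delta}(1). Now apply Serre duality to the long exact sequence coming from the first line of \eqref{eq:euler}, and use \eqref{eq:compare} and Lemma~\ref{lem:van}(3).
\end{proof}

\begin{proposition}\label{prop:weighted}
Theorem~\ref{thm:A} holds for 1.1--1.4, 1.11--1.14, 1.16 and 1.17.
\end{proposition}

\begin{proof}
These are the weighted complete intersections $X_6\subset\PP(1^4,3)$, $X_{2,4}\subset\PP(1^5,2)$, $X_6\subset\PP(1^3,2,3)$ and $X_4\subset\PP(1^4,2)$, the ordinary complete intersections $X_{2,3}$, $X_{2,2,2}$, $X_3$, $X_{2,2}$ and $X_2$, and $\PP^3$. Line bundles on them have no intermediate cohomology. So \eqref{eq:long} gives $\hh^1=0$ and $\hh^2=\sum\hh^0(G_j-B)-\sum\hh^0(D_i-B)$. Counting monomials gives the listed values.
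\end{proof}

\begin{proposition}\label{prop:ci}
Theorem~\ref{thm:A} holds for 2.11 and for the 3-folds in Table~\ref{tab:ci}.
\end{proposition}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll@{\qquad}lll}
\toprule
$X$&$F$&$G_j$&$X$&$F$&$G_j$\\
\midrule
2.6(a)&$\PP^2\times\PP^2$&$(2,2)$&3.6&$\PP^3\times(\PP^1)^2$&$(1,1,0),(2,0,1)$\\
2.9&$\PP^3\times\PP^2$&$(1,1),(2,1)$&3.7&$(\PP^2)^2\times\PP^1$&$(1,1,0),(1,1,1)$\\
2.24&$\PP^2\times\PP^2$&$(1,2)$&3.8&$\PP^1\times(\PP^2)^2$&$(1,1,0),(0,1,2)$\\
2.25&$\PP^3\times\PP^1$&$(2,1)$&3.10&$\PP^4\times(\PP^1)^2$&$(2,0,0),(1,1,0),(1,0,1)$\\
2.27&$\PP^3\times\PP^2$&$(1,1),(1,1)$&3.12&$\PP^3\times\PP^2\times\PP^1$&$(1,1,0),(1,1,0),(1,0,1)$\\
2.29&$\PP^4\times\PP^1$&$(2,0),(1,1)$&3.13&$(\PP^2)^3$&$(1,1,0),(1,0,1),(0,1,1)$\\
2.32&$\PP^2\times\PP^2$&$(1,1)$&3.17&$(\PP^1)^2\times\PP^2$&$(1,1,1)$\\
3.3&$(\PP^1)^2\times\PP^2$&$(1,1,2)$&4.1&$(\PP^1)^4$&$(1,1,1,1)$\\
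\bottomrule
\end{tabular}
\caption{Complete intersections in products of projective spaces}\label{tab:ci}
\end{table}

\begin{proof}
We first check that these descriptions hold for every member. For 3.13 see \cite[\S5.19]{Calabi}. In the other cases Mori and Mukai define $X$ either as the stated divisor, or as the blowup of a curve whose components are complete intersections or determinantal. Only for 2.9 does this need an argument. There the centre $Z\subset\PP^3$ has degree 7 and genus 5, and is cut out by cubics. Two of these link $Z$ to a curve of degree 2 and arithmetic genus 0, which is a plane conic. So $\II_Z$ is resolved by $\OO(-4)\oplus\OO(-5)\to\OO(-3)^{\oplus3}$, which gives the stated equations.

In each case the projection forgetting any one factor of $F$ contracts a curve on $X$. So $X$ and $F$ have the same ample cone. All $B-D_i$ are ample, and \eqref{eq:long} becomes
\begin{equation}\label{eq:simple}
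\hh^2(\Omega_X(A))=\textstyle\sum_j\hh^0(G_j-B),\qquad\hh^1(\Omega_X(A))=\sum_j\hh^1(G_j-B).
\end{equation}
The table shows that each $B-G_j$ is nef of Iitaka dimension at least 2 on $X$, except that $B-G_1=0$ for $A=H$ on 2.6(a). Lemma~\ref{lem:van}(2) gives the result.

A member of 2.11 is the blowup of a cubic 3-fold in a line. Let $F$ be the blowup of $\PP^4$ in this line, and let $h,g$ be the hyperplane classes of $\PP^4$ and $\PP^2$. Then $G_1=2h+g$, $H=h+g$ and $D_i\in\{h,g,h-g\}$. The ample classes are $A=ah+bg$ with $a,b\geq1$. Again all $B-D_i$ are ample, and $B-G_1=(a-1)h+bg$ is nef of Iitaka dimension at least 2.
\end{proof}

\begin{proposition}\label{prop:pencils}
Theorem~\ref{thm:A} holds for 2.1, 2.3, 2.5, 2.10, 2.4 and 2.7.
\end{proposition}

\begin{proof}
Here $X$ is a divisor of class $th+f$ in $Y\times\PP^1$, where $Y=V_1,V_2,V_3,V_4,\PP^3,Q$ and $t=1,1,1,1,3,2$ respectively. The class $h$ generates $\Pic(Y)$, and $f$ is the fibre class of $\varphi\colon X\to\PP^1$. We have $H=h+f$ and $A=ah+bf$ with $a,b\geq1$. Since $Y$ is a weighted complete intersection, Lemma~\ref{lem:toric} applies.

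The fibres of $\varphi$ are weighted complete intersection surfaces. So $\RR^1\varphi_*\OO(kh)=0$, and $\mathcal{R}_k=\varphi_*\OO(kh)$ is globally generated. Hence $\HH^i(kh+lf)=\HH^i(\PP^1,\mathcal{R}_k(l))$ for $i=0,1$. In particular $\HH^2(D_i-B)=\HH^1(A-D_i)^\vee=0$.

Consider the Jacobian map $\bigoplus\varphi_*\OO(D_i-B)\to\bigoplus\varphi_*\OO(G_j-B)$. Only variables of weight at least 2 contribute to its source. Write the equations of $V_1$ and $V_2$ as $w^2+y^3+p_4y+p_6$ and $w^2+p_4$, with $p_i$ in the variables of weight 1. The map is then given by $2w$ and, for $V_1$, by $3y^2+p_4$. So it is split injective. A complement is spanned by the monomials divisible by neither $w$ nor $y^2$.

For $Y=V_d$ we have $\mathcal{R}_1\cong\OO^{\oplus d}\oplus\OO(1)$, and for $Y=\PP^3$ we have $\mathcal{R}_1\cong\OO^{\oplus4}$. So the cokernel is $\mathcal{J}_a(-b-1)$, with $\mathcal{J}_a$ as in Appendix~\ref{app:A}. By \eqref{eq:long} we get $\hh^{2-i}(\Omega_X(A))=\hh^i(\PP^1,\mathcal{J}_a(-b-1))$ for $i=0,1$.
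\end{proof}

\subsection{Complete intersections in homogeneous varieties}
By Mukai's theorem \cite{Muk}, proved in full in \cite{BKM}, every member of 1.6, 1.7, 1.8, 1.9 is a transverse linear section of $\mathrm{OGr}_+(5,10)$, $\Gr(2,6)$, $\mathrm{LGr}(3,6)$, $\mathrm{G}_2/\mathrm{P}_2$ respectively. A member of 1.5 is either (a) a complete intersection of type $(1,1,2)$ in $\Gr(2,5)$, or (b) a double cover of $V_5$. The 3-fold $V_5$, which is 1.15, is a linear section of $\Gr(2,5)$.

\begin{proposition}\label{prop:homogeneous}
Theorem~\ref{thm:A} holds for 1.5(a), 1.6--1.9 and 1.15.
\end{proposition}

\begin{proof}
Let $F=G/P_k$ be the ambient variety and $\iota$ its index. We claim that $\HH^q(F,\Omega_F(j))=0$ for $q\geq1$ and $j\geq2-\iota$, unless $(q,j)=(1,0)$. For $j=0$ this is clear. Let $\varrho$ be the sum of the fundamental weights.

Let $j\geq1$. The bundle $\Omega_F(j)$ is irreducible of highest weight $j\omega_k-\alpha_k$, except that for $\mathrm{G}_2$ it is an extension of this irreducible bundle by $\OO(j-1)$. The weight is dominant for $j\geq2$. For $j=1$ it becomes singular after adding $\varrho$. So Bott's theorem gives the claim.

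Let $j<0$. Akizuki--Nakano vanishing leaves only the top two degrees. These are dual to $\HH^{\leq1}(F,\TT_F(-t))$, where $t=j+\iota\geq2$.
\begin{itemize}
\item If $G\neq\mathrm{G}_2$, then $\TT_F(-t)$ is irreducible of highest weight $\lambda=\beta-t\omega_k$, where $\beta$ is the highest root. The coordinates of $\beta$ at $k$ and at some neighbour of $k$ are zero. So $\lambda+\varrho$ has coordinate $1-t$ at $k$, and $s_k(\lambda+\varrho)$ has coordinate at most $2-t$ at that neighbour.
\item If $G=\mathrm{G}_2$, then $\TT_F(-t)$ is an extension of $\OO(1-t)$ by the irreducible bundle with $\lambda+\varrho=4\omega_1-t\omega_2$. Here $s_2(\lambda+\varrho)=(4-3t)\omega_1+t\omega_2$.
\end{itemize}
In both cases neither $\lambda+\varrho$ nor $s_k(\lambda+\varrho)$ is strictly dominant. So $\HH^{\leq1}(F,\TT_F(-t))=0$, which proves the claim.

By the Koszul complex, $\Omega_F|_X(A)$ has no higher cohomology. The conormal sequence then gives \eqref{eq:simple}. The only non-zero term there is $\hh^0(\OO_X)$, for $A=H$ on 1.5(a).
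\end{proof}

\subsection{Double covers}

\begin{proposition}\label{prop:double}
Theorem~\ref{thm:A} holds for 1.5(b), 2.2, 2.6(b), 2.8, 2.18, 3.1 and 3.4.
\end{proposition}

\begin{proof}
In each case there is a double cover $\pi\colon X\to Y$, branched along a smooth connected divisor $\Delta\in|2M|$.
\begin{itemize}
\item For 1.5(b), 2.6(b), 2.8, 3.1 we have $Y=V_5,W,V_7,(\PP^1)^3$ and $2M=-K_Y$.
\item For 2.2 and 2.18 we have $Y=\PP^1\times\PP^2$, with $M=(1,2)$ and $M=(1,1)$ respectively.
\item A member of 3.4 is the base change of a member of 2.18 along $\mathbb{F}_1\to\PP^2$. So $Y=\PP^1\times\mathbb{F}_1$ and $2M=-K_Y-f$, where $f$ is the ruling of $\mathbb{F}_1$.
\end{itemize}
The Picard ranks of $X$ and $Y$ agree. So every line bundle on $X$ can be linearised for the covering involution, with trivial action along the connected ramification divisor. Hence $\Pic(X)=\pi^*\Pic(Y)$.

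Put $N=A-M$. By \cite[Lemma~3.16]{EV} we have $\pi_*\Omega_X(A)=\Omega_Y(A)\oplus\Omega_Y(\log\Delta)(N)$. Ample twists of $\Omega_Y$ have no higher cohomology, by toric Bott vanishing and Propositions~\ref{prop:ci} and~\ref{prop:homogeneous}. For the second summand we use the residue sequence
\[
0\to\Omega_Y(N)\to\Omega_Y(\log\Delta)(N)\to\OO_\Delta(N)\to0.
\]
Its connecting map $\HH^0(\Delta,N)\to\HH^1(\Omega_Y(N))$ sends $s|_\Delta$ to $\pm s\cdot\cc_1(\Delta)$. Let $\gamma$ be the dimension of its cokernel.

\emph{First step: the value of $\gamma$.} The class $N$ is nef, except on 2.2 when $N=(b-1,-1)$. In that case $\OO_Y(N)$ and $\Omega_Y(N)$ are acyclic, so $\gamma=0$. If $N$ is ample, then also $\gamma=0$.

Otherwise $N$ is the pullback of an ample class under a contraction $\psi\colon Y\to Y'$. Here $Y'$ is smooth and toric, possibly a point, and $\Delta$ is $\psi$-ample. The map $\psi$ is either the blowup $V_7\to\PP^3$ or a locally trivial fibration. Let $r$ be its relative Picard rank. We have $\psi_*\Omega_Y=\Omega_{Y'}$ and $\RR^{\geq2}\psi_*\Omega_Y=0$. The sheaf $\RR^1\psi_*\Omega_Y$ is generated by Chern classes. It is the structure sheaf of a point for the blowup, and $\OO_{Y'}^{\oplus r}$ for a fibration.

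So $\HH^{\geq2}(\Omega_Y(N))=0$, and $\HH^0(Y,N)\cdot\cc_1(\Delta)$ has codimension $(r-1)\hh^0(Y,N)$ in $\HH^1(\Omega_Y(N))$. If $r\geq2$, the fibres have dimension at least 2, so that $\HH^0(\Delta,N)=\HH^0(Y,N)$. Thus $\gamma=(r-1)\hh^0(Y,N)$ for all $r$.

\emph{Second step: the branch divisor.} Put $N'=N-2M-K_Y$. Since $\HH^{>0}(Y,N)=0$, Serre duality gives $\hh^i(\Delta,N)=\hh^{2-i}(Y,-N')$ for $i=1,2$. Therefore
\[
\hh^1(\Omega_X(A))=\gamma+\hh^1(Y,-N'),\qquad\hh^2(\Omega_X(A))=\hh^0(Y,-N').
\]
By Lemma~\ref{lem:van}(2) the non-zero values are the following.
\begin{itemize}
\item If $2M=-K_Y$, then $N'=N=A-H$. For $N=0$ we get $(\hh^1,\hh^2)=(\rho-1,1)$. On 3.1, if $N$ is $n\geq1$ times a fibre of a projection to $\PP^1$, we get $\hh^1=(n+1)+(n-1)$.
\item On 2.18 we have $N'=N+(0,1)$. Only $N=0$ contributes, with $\gamma=1$.
\item On 3.4 we have $N=A-H+f$ and $N'=N+f$. Only $A=H+nf$ contributes, with $\hh^1=(n+2)+(n+1)$.
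\item On 2.2, for $A=(b,a)$, we have $-N'=(1-b,3-a)$. So $\hh^i(Y,-N')=\hh^i(\PP^1,\mathcal{J}_a(-b-1))$ for $i=0,1$. Moreover $\gamma=1$ if $A=M$, and $\gamma=0$ otherwise.\qedhere
\end{itemize}
\end{proof}

\subsection{Blowups of curves on toric surfaces}

\begin{proposition}\label{prop:blowup}
Theorem~\ref{thm:A} holds for 2.28, 2.31, 3.5, 3.9, 3.11, 3.14, 4.2 and 4.13.
\end{proposition}

\begin{proof}
Each member is the blowup $\pi\colon X\to Y$ of a smooth curve $Z$ which lies on a toric del Pezzo surface $\Sigma_Y\subset Y$, as follows.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$X$&$Y$&$\Sigma_Y$&normal bundle of $\Sigma_Y$\\
\midrule
2.28&$\PP^3$&plane&$\OO(1)$\\
2.31&$Q$&smooth hyperplane section&$\OO(1,1)$\\
3.5&$\PP^1\times\PP^2$&$\PP^1\times\text{conic}$&$\OO(0,4)$\\
3.9&$\PP_{\PP^2}(\OO\oplus\OO(2))$&positive section&$\OO(2)$\\
3.11&$V_7$&smooth member of $|-\frac12K_Y|$&anticanonical\\
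3.14&$\PP_{\PP^2}(\OO\oplus\OO(1))$&positive section&$\OO(1)$\\
4.2&$\PP_{\PP^1\times\PP^1}(\OO\oplus\OO(1,1))$&positive section&$\OO(1,1)$\\
4.13&$(\PP^1)^3$&$\text{diagonal}\times\PP^1$&$\OO(2,0)$\\
\bottomrule
\end{tabular}
\end{center}
Let $\Sigma\cong\Sigma_Y$ be the strict transform, and write $A=\pi^*A_0+n\Sigma$. Intersecting with a fibre of the exceptional divisor $E$ gives $n\geq1$.

Every extremal ray of $Y$ is spanned by the image of a curve $\ell\subset X$ with $\Sigma\cdot\ell\leq0$. For 3.5 take the rulings of $\Sigma$, whose normal bundle is $\OO(-1,-1)$. In the other cases each ray contains a curve, different from $Z$, which either has $\Sigma_Y$-degree 0, or has $\Sigma_Y$-degree 1 and meets $Z$. It follows that $A_0$ is ample. By convexity, $A_j=\pi^*A_0+j\Sigma$ is ample for $1\leq j\leq n$.

We have $\mathbf{R}\pi_*\Omega_X(-E)=\Omega_Y\otimes\II_Z$, as in \cite[Lemma~4.2 and Corollary~4.3]{BFT}. Also $\Omega_Y(A_0)$ has no higher cohomology, by toric Bott vanishing and Proposition~\ref{prop:weighted}. The sequence $0\to\OO_Y\to\II_Z(\Sigma_Y)\to\OO_\Sigma(\Sigma)\to0$ therefore gives
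\begin{equation}\label{eq:sigma}
\HH^i(X,\Omega_X(A_1))\cong\HH^i(\Sigma,\Omega_Y|_\Sigma(A_1))\qquad\text{for }i\geq1.
\end{equation}
The bundle on the right is an extension of $\Omega_\Sigma(A_1)$ by $\OO_\Sigma(A_1-\pi^*\Sigma_Y)$. Outside 3.5 the class $-K_\Sigma-\pi^*\Sigma_Y|_\Sigma$ is nef. So \eqref{eq:sigma} is zero by Bott and Kodaira vanishing on $\Sigma$.

On 3.5 write $A_0=(x,y)$. Then $A|_\Sigma=\OO(x-n,2y-n)$, so $x>n$ and $2y>n$. We have
\[
\Omega_Y|_\Sigma(A_1)\cong\OO(x-3,2y-1)\oplus\OO(x-1,2y-4)^{\oplus2}.
\]
This has higher cohomology only if $y=1$. In that case $n=1$ and $\hh^1=2x$, as listed. Here $H$ corresponds to $(x,y,n)=(2,1,1)$.

It remains to pass from $A_1$ to $A_n$, for which we use Totaro's induction \cite[\S3]{Tot24}. For $2\leq j\leq n$ the bundle $\Omega_X(A_j)|_\Sigma$ is an extension of $\Omega_\Sigma(A_j)$ by $\OO_\Sigma(A_{j-1})$, so it has no higher cohomology. Hence vanishing for $A_{j-1}$ implies vanishing for $A_j$.
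\end{proof}

\section{The remaining cases}
On \MM{3.2} the ample cone is larger than that of the ambient toric variety, and $\delta_A$ need not vanish.

\begin{proposition}\label{prop:32}
Theorem~\ref{thm:A} holds for 3.2.
\end{proposition}

\begin{proof}
Let $F$ be the $\PP^2$-bundle over $\PP^1\times\PP^1$ with Cox coordinates $s_0,s_1$ of class $f$, coordinates $t_0,t_1$ of class $e$, coordinates $x_0,x_1$ of class $g$, and $y$ of class $g-e-f$. Then $X\subset F$ has class $G=2g+e$, and $H=g+f$. Let $p\colon X\to\PP^1\times\PP^1$ be the conic bundle. By the Mori--Mukai description, $\Sigma=X\cap\{y=0\}$ is irreducible. So it is isomorphic to $\PP^1\times\PP^1$, via the coordinates $s$ and $x$.

The class $ag+bf+ce$ has degree $2a$ on the fibres of $p$, and restricts to $\OO(b,a+2c)$ on $\Sigma$. The class $2g-e=g+f+\Sigma$ is trivial on $\Sigma$, hence nef. It follows that $ag+bf+ce$ is nef if and only if $a,b,a+2c\geq0$. It is then big if $a>0$. Write $A=ag+bf+ce$, so that $a,b,a+2c\geq1$.

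\emph{First step: the cohomology of $\widetilde\Omega(A)$.} By Lemma~\ref{lem:van}(1) no $A-D_i$ has higher cohomology. So $\HH^i(\widetilde\Omega(A))=\HH^{i+1}(A-G)$ for $i\geq1$. If $a\geq2$, then $\RR^1p_*\OO(A-G)=0$, and $p_*\OO(A-G)$ is a quotient of a sum of copies of $\OO(b,c-1)$. Hence $\HH^{\geq2}(A-G)=0$. If $a=1$, then $\mathbf{R}p_*\OO(A-G)=\OO(b-1,c-3)[-1]$. Thus $\hh^2(\widetilde\Omega(A))=0$ in all cases, while $\hh^1(\widetilde\Omega(A))$ is $b(2-c)_+$ for $a=1$ and zero for $a\geq2$.

\emph{Second step: the rank of $\delta_A$.} We use Lemmas~\ref{lem:van}(1) and~\ref{lem:delta} throughout. Since $\HH^1(A-2f)=0$, the map $\delta_A$ kills $\HH^0(A)\otimes\langle A,f\rangle$. So for each section it suffices to test one class outside this plane.

If $a+2c\geq3$, then $\HH^1(A-2e)=0$, and so $\delta_A=0$. If $c<0$, then $a\geq3$ and $\HH^1(A-g-\Sigma)=0$. Restriction to $\Sigma$ then shows that
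\[
\HH^0(A)=y\HH^0(A-\Sigma)+\HH^0(g)\cdot\HH^0(A-g).
\]
Neither $\Sigma$ nor $g$ lies in $\langle A,f\rangle$, so again $\delta_A=0$.

This leaves $c=0$ and $a\in\{1,2\}$. Here $\HH^1(A-G)=0$ and $\langle A,f\rangle=\langle g,f\rangle$. By \eqref{eq:euler}, the image of $\delta_A$ is isomorphic to the quotient of $\HH^0(A)$ by $\HH^0(e)\cdot\HH^0(A-e)+y\HH^0(A-\Sigma)$. As $\HH^1(A-\Sigma)=0$, this quotient is the cokernel of
\[
\HH^0(X,e)\otimes\HH^0(X,A-e)\to\HH^0(\Sigma,\OO(b,a)).
\]
For $a=1$ the map is zero, so $\rank\delta_A=2(b+1)$. For $a=2$ the class $A-e-\Sigma$ is nef, so $\HH^0(X,A-e)$ surjects onto $\HH^0(\Sigma,\OO(b,0))$. The map then has rank $2(b+1)$, so $\rank\delta_A=b+1$.

By \eqref{eq:compare}, $\hh^1(\Omega_X(A))$ equals $4b+2$, $b$ and $b+1$ for $(a,c)=(1,0)$, $(1,1)$ and $(2,0)$ respectively. It is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
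By \cite[Theorem~0.1]{Tot24}, Bott vanishing holds for the rigid 3-folds 2.30, 2.33--2.36, 3.15, 3.16, 3.18--3.31, 4.3--4.12, 5.1--5.3 and 6.1.

The members of 7.1, 8.1, 9.1 and 10.1 are products $\PP^1\times S$, with $S$ a del Pezzo surface of degree $4,3,2,1$. For $A=\OO(b)\boxtimes A_S$ the K\"unneth formula gives $\hh^2=0$ and $\hh^1=(b+1)\hh^1(S,\Omega_S(A_S))$. The last factor is computed in Proposition~\ref{prop:surfaces}.

All other families are covered by Propositions~\ref{prop:large}, \ref{prop:weighted}--\ref{prop:blowup} and~\ref{prop:32}. This proves the tables, and hence (1). For (2), recall that the nef cone is locally constant in families of Fano manifolds \cite{Wis}. The classes named in the tables are therefore preserved under deformation. The only entry which distinguishes between members of one family is that of 2.6.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
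We have $\chi(\biv)=1$, so the dimensions follow from Propositions~\ref{prop:ci} and~\ref{prop:double}. In case (b) every bivector field is thus a multiple of the form $\pi^*\theta$ of Example~\ref{ex:contact}. A bivector field on a 3-fold is Poisson exactly when the corresponding twisted 1-form is integrable. But $\theta\wedge\mathrm{d}\theta\neq0$.
\end{proof}

\begin{remark}\label{rem:74}
There are 76 families with $H^3\geq20$. Suppose that $\varphi\colon X\to\PP^1$ is a del Pezzo fibration of degree at most 4, with fibre class $f$. A smooth fibre $S$ has $\HH^1(\Omega_X(H)|_S)=\HH^1(\TT_S)\neq0$. So $\RR^1\varphi_*\Omega_X(H)$ has positive rank, and $\HH^1(\Omega_X(H+nf))\neq0$ for $n\gg0$. Hence the assumption on fibrations in Theorem~\ref{thm:C} is necessary. By Theorem~\ref{thm:A} it excludes only 3.5 and 7.1 among these 76 families.
\end{remark}

Finally we show that further jumps occur on the boundary of the ample cone.

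\begin{proposition}\label{prop:nef}
Let $f$ be the fibre class of the cubic surface fibration on \MM{2.5}. Then $\hh^2(X,\Omega_X(f))$ takes both values $1$ and $3$ in this family.
\end{proposition}

\begin{proof}
Let $X$ be the blowup of a cubic $\{P=0\}\subset\PP^4$ in its intersection with a plane $\Pi$. We use the notation of Proposition~\ref{prop:pencils}, with $A=f$ and $B=h+2f$. By \eqref{eq:euler}, \eqref{eq:compare} and duality there is an exact sequence
\[
0\to\HH^0(2h-2f)\to\HH^2(\Omega_X(f))^\vee\to\HH^1(-2f)^{\oplus5}\to\HH^1(2h-2f).
\]
We have $\mathcal{R}_2=\Sym^2(\OO^{\oplus3}\oplus\OO(1))$. So the first group is one-dimensional, and the last is the space of quadrics on $\Pi$. The last map is given by the five quadrics $\partial_iP|_\Pi$. If they span a space of dimension $r$, then $\hh^2=6-r$.

Now take $P=\sum_{i=0}^4x_i^3+t(x_0x_1x_3+x_1x_2x_4)$ and $\Pi=\{x_3=x_4=0\}$. Then $r=3$ for $t=0$, and $r=5$ for small $t\neq0$.
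\end{proof}

\appendix
\section{Dimensions for Fano 3-folds}\label{app:A}
We list $\hh^i=\hh^i(X,\Omega_X(A))$ for $i=1,2$ and $A$ ample. \emph{All values which are not listed are zero.}

\paragraph{Rank 1}
Let $A$ be $m$ times the ample generator. Then $\hh^1=0$, and $\hh^2$ takes the following values for $m=1,2,\ldots$
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
1.1&1.2&1.3&1.4&1.5&1.11&1.12&1.13\\
\midrule
$35,20,10,4,1$&$15,5,1$&$7,1$&$3$&$1$&$13,7,3,1$&$4,1$&$1$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Rank 2, with a del Pezzo fibration of degree at most 4}
Let $f$ be the fibre class and $h=H-f$. Write $A=ah+bf$ with $a,b\geq1$. Then
\[
\hh^1=\hh^1(\PP^1,\mathcal{J}_a(-b-1)),\qquad\hh^2=\hh^0(\PP^1,\mathcal{J}_a(-b-1)),
\]
except that $\hh^1=1$ for $(a,b)=(2,1)$ on 2.2. In the table $\mathcal{U}_n=\OO^{\oplus n}\oplus\OO(1)$, and negative symmetric powers are zero.
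\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
\toprule
$X$&$\mathcal{J}_a$&$X$&$\mathcal{J}_a$\\
\midrule
2.1&$\Sym^{5-a}\mathcal{U}_1\oplus\Sym^{3-a}\mathcal{U}_1$&2.5&$\Sym^{2-a}\mathcal{U}_3$\\
2.2&$\Sym^{3-a}(\OO^{\oplus3})\otimes\OO(2)$&2.7&$\OO\oplus\OO(1)$ if $a=1$, otherwise $0$\\
2.3&$\Sym^{3-a}\mathcal{U}_2$&2.10&$\OO^{\oplus2}$ if $a=1$, otherwise $0$\\
2.4&$\Sym^{2-a}(\OO^{\oplus4})\otimes\OO(1)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Other families of rank 2 and 3}
Here $f$ is the fibre class of a del Pezzo fibration of degree at most 4. On 3.1 there are three choices for $f$. On 3.2, $e$ is the fibre class of the other fibration over $\PP^1$.
\begin{center}\small
\begin{tabular}{llcc@{\qquad}llcc}
\toprule
$X$&$A$&$\hh^1$&$\hh^2$&$X$&$A$&$\hh^1$&$\hh^2$\\
\midrule
2.6(a)&$H$&0&1&3.2&$H+nf$, $n\geq0$&$4n+6$&0\\
2.6(b)&$H$&1&1&3.2&$H+e+nf$, $n\geq0$&$n+1$&0\\
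2.8&$H$&1&1&3.2&$2H+nf$, $n\geq-1$&$n+3$&0\\
2.18&$\OO(1,1)$&1&0&3.4&$H+nf$, $n\geq0$&$2n+3$&0\\
3.1&$H$&2&1&3.5&$H+nf$, $n\geq0$&$2n+4$&0\\
3.1&$H+nf$, $n\geq1$&$2n$&0\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Rank 7 to 10}
For $X=\PP^1\times S$ and $A=\OO(b)\boxtimes\OO(L-K_S)$ we have $\hh^1=(b+1)\tau(L)$, with $\tau$ as in Appendix~\ref{app:B}.

\section{Dimensions for del Pezzo surfaces}\label{app:B}
Let $S$ be a del Pezzo surface of degree $d\leq4$, and put $\kappa=-K_S$. The ample classes on $S$ are the classes $\kappa+L$ with $L$ nef. Define
\[
\tau(L)=\hh^1(S,\Omega_S(\kappa+L))=\hh^1(S,\TT_S(L)).
\]
We write $f$ for any conic class. We write $\ell$, $q$ and $\kappa_j$ for any pullback, under a birational morphism, of $\OO_{\PP^2}(1)$, of $\OO_{\PP^1\times\PP^1}(1,1)$, and of the anticanonical class of a del Pezzo surface $S_j$ of degree $j$. Thus $\kappa_d=\kappa$.

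\begin{proposition}\label{prop:surfaces}
The non-zero values of $\tau$ on nef classes are the following.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
$L$&$d=1$&$d=2$&$d=3$&$d=4$\\
\midrule
$m\kappa$, for $m=0,1,\ldots$&$8,6,4,2,1$&$6,3,1$&$4,1$&$2$\\
$nf$, for $n=1,2,\ldots$&$4,2,1$&$2,1$&$1$\\
$\kappa_3$, if $d\leq2$&$1$&$1$\\
$\kappa_2$, if $d=1$&$3$\\
$2\kappa_2$, $\kappa+\kappa_2$ or $\ell$, if $d=1$&$1$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Write $L\leq L'$ if $L'-L$ is effective. For a suitable blowdown to $\PP^2$, any nef class is a sum of the classes $\ell$, $f=\ell-E_1$, $q=2\ell-E_1-E_2$ and $\kappa_6\geq\ldots\geq\kappa_d$. This is the standard form under Cremona transformations; see \cite{Har}.

\emph{Step 1: if $L\leq L'$ are nef, then $\tau(L')\leq\tau(L)$.} Let $\Gamma$ be a smooth curve such that $L+\Gamma$ is nef. Assume that $\Gamma$ is a $(-1)$-curve, or lies in one of the classes just listed. Then $\TT_S(L+\Gamma)|_\Gamma$ is an extension of $\OO_\Gamma(L+2\Gamma)$ by $\TT_\Gamma(L+\Gamma)$. Neither has $\HH^1$, for degree reasons. So $\tau(L+\Gamma)\leq\tau(L)$.

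This settles the case where $L'-L$ is nef. Otherwise choose a $(-1)$-curve $E$ with $(L'-L)\cdot E<0$. Then $L\cdot E>0$, so $L+E$ is nef, and $L+E\leq L'$. We conclude by induction on the degree of $L'-L$.

\emph{Step 2: blowing down.} Let $\pi\colon S\to S'$ contract a $(-1)$-curve $E$ to a point $p$, and let $A=\pi^*A'-mE$ with $m\geq1$. The sequence $0\to\pi^*\Omega_{S'}\to\Omega_S\to\Omega_E\to0$ shows that $\RR^1\pi_*\Omega_S(A)=0$. It also gives
\[
\II_p^m\,\Omega_{S'}(A')\subseteq\pi_*\Omega_S(A)\subseteq\Omega_{S'}(A'),
\]
with equality on the left if $m=1$. So $\hh^1(\Omega_S(A))\geq\hh^1(\Omega_{S'}(A'))$. Equality holds if the sections of $\Omega_{S'}(A')$ generate $(m-1)$-jets at $p$.

\emph{Step 3: $L=m\kappa$.} The surface is a complete intersection of degrees $g_j$ in $\PP(1,1,2,3)$, $\PP(1,1,1,2)$, $\PP^3$ or $\PP^4$, with weights $w_i$. The Euler and conormal sequences give, as in Proposition~\ref{prop:weighted},
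\[
\tau(m\kappa)=\textstyle\sum_j\hh^0((g_j-m-2)\kappa)-\sum_i\hh^0((w_i-m-2)\kappa).
\]
This is the first row of the table.

\emph{Step 4: $L=nf$.} Let $Z$ be the set of nodes of the $8-d$ singular fibres of the conic bundle $\varphi$ given by $f$. We have
\begin{equation}\label{eq:conic}
0\to\OO(\kappa-2f+L)\to\Omega_S(\kappa+L)\to\II_Z(2f+L)\to0.
\end{equation}
For $L=nf$ with $n\geq1$, the last term has $\hh^1=(5-d-n)_+$. The first term has no higher cohomology if $n\geq2$. The class $\kappa-f$ has $\chi=d-2$. It is a conic for $d=4$, a $(-1)$-curve for $d=3$, and not effective for $d\leq2$. So it contributes only for $d=n=1$. There it adds 1, because $\HH^0(\II_Z(3f))=0$. This gives the second row.

\emph{Step 5: $d=1$ and $L=m\kappa+n\kappa_2$ with $n\geq1$.} Let $S\to S_2$ be the blowup of $p$. The double cover $S_2\to\PP^2$ is \'etale at $p$, since otherwise the class $\kappa_2-2E$ of degree 0 would be effective. The sections of $\Omega_{\PP^2}(m+n+1)$ generate $m$-jets. By Step 2, $\tau(L)$ equals the value of $\tau$ at $(m+n)\kappa_2$ on $S_2$.

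\emph{Step 6: $d=1$ and $L=\kappa_j$ with $j=3,4$.} Here $S$ is the blowup of $j-1$ points $p_i$ of $S_j\subset\PP^j$. The system $|\kappa|$ is a pencil without fixed components. So the $p_i$ are independent, and their span meets $S_j$ in a finite scheme of length $j$.

We claim that the forms $x\,\mathrm{d}y-y\,\mathrm{d}x$, with $x,y$ linear, generate $\bigoplus_i\Omega_{S_j}(2)|_{p_i}$. If not, there is a relation $\sum p_i\wedge v_i=0$ whose terms are not all zero, with $v_i$ in the affine tangent space at $p_i$. Cartan's lemma gives $v_i=\sum_ka_{ik}p_k$ with $a_{ik}=a_{ki}$, and some $a_{ik}$ with $i\neq k$ is non-zero. The finite scheme is then non-reduced at both $p_i$ and $p_k$, so its length exceeds $j$. This proves the claim.

By Steps 2 and 3 we get $\tau(\kappa_3)=1$ and $\tau(\kappa_4)=0$. Every $S$ has a del Pezzo blowup of degree 1, so Step 2 also gives $\tau(\kappa_3)=1$ for $d=2$.

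\emph{Step 7: $L=\ell$.} Let $\II$ be the ideal of the $9-d$ blown-up points of $\PP^2$. Step 2 gives $\tau(\ell)=\hh^0(\TT_{\PP^2}(1)\otimes\II)+3-2d$. A section of $\TT_{\PP^2}(1)$ with isolated zeros has at most $\cc_2=7$ of them. The zero set of any other non-zero section is a line and at most three points, or a conic and at most one point. It therefore contains at most six of the blown-up points.

So $\hh^0=0$ and $\tau(\ell)=1$ for $d=1$. For $d=2$, two independent sections would have a linear combination with an eighth zero, on the curve where their wedge product vanishes. So $\hh^0\leq1$ and $\tau(\ell)=0$. By Step 2, $\tau(\ell)=0$ for $d\geq3$ as well.

\emph{Step 8: $\tau(q)=\tau(\kappa+f)=0$ for $d=1$.} Write $q=f+f'$ as the sum of the two rulings. Step 2 gives $\tau(q)=\hh^1(\kappa+f-f')+\hh^1(\kappa+f'-f)$. Both classes are $(-1)$-curves, so $\tau(q)=0$.

For $L=\kappa+f$ put $A=2\kappa+f$ and use \eqref{eq:conic}. Since $\HH^1(A-f)=0$, the image of $\HH^1(A-2f)$ in $\HH^1(\Omega_S(A))$ is $\HH^0(A)\cdot\cc_1(f)$. Since $\HH^1(f)=0$, the product $\HH^0(\kappa)\cdot\HH^0(\kappa+f)$ is the hyperplane of sections vanishing at the base point of $|\kappa|$. The product $\HH^0(f)\cdot\HH^0(2\kappa)$ has no base point, so together they span $\HH^0(A)$. As $f=A-2\kappa$, Lemma~\ref{lem:delta}(1) shows that $\cc_1(f)$ kills both. So this image is zero.

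Next, $\mathcal{E}=\varphi_*\OO(\kappa)$ is isomorphic to $\OO^{\oplus2}\oplus\OO(-1)$, because $\hh^0(\kappa)=2$ and $\hh^1(\kappa)=\hh^0(\kappa-f)=0$. The quadratic form defining $S\subset\PP(\mathcal{E})$ has a discriminant with seven simple zeros. It therefore gives an injection $\mathcal{E}^\vee(-3)\to\mathcal{E}$ with cokernel $\varphi_*\OO_Z(\kappa)$. Hence $\HH^1(\II_Z(\kappa+3f))=\HH^1(\PP^1,\mathcal{E}^\vee)=0$, and $\tau(\kappa+f)=0$.

\emph{Step 9: conclusion.} Pull $L$ back to a del Pezzo blowup of degree 1. By Steps 1, 2, 6 and 8, we have $\tau(L)=0$ whenever $L\geq q$, $L\geq\kappa_4$ or $L\geq\kappa_1+f$. Write $L$ in standard form, and note that $\ell\geq f$, $\kappa_3\geq f$ and $\ell+f\geq q$. The only classes left are $\ell$, $nf$, $\kappa_3$ and $m\kappa_1+n\kappa_2$. These were computed in Steps 3--7.
\end{proof}

\end{document}
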